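\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon_0}

\begin{document}

\title[Non-isothermal nematic liquid crystals in 2D]{A Short Proof of Global Existence for Non-isothermal Nematic Liquid Crystals in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Xin on global weak solutions to the non-isothermal nematic liquid crystal system on $\mathbb T^2$. It rests on one Galerkin approximation and the global energy balance, and uses no local energy inequality. The original statement needs one correction: the energy lost at a singular time must either enter the temperature equation as a source or be deducted from the total energy. Both versions are proved. A separate example of finite time blow-up shows that the correction cannot be avoided.
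\end{abstract}

\maketitle

\section{Introduction and main results}

A nematic liquid crystal with variable temperature on the torus $\Omega=(\mathbb R/2\pi\mathbb Z)^2$ is modelled by
\begin{align}
&u_t+(u\cdot\nabla)u+\nabla p=\dv(S-\nabla d\odot\nabla d),\qquad \dv u=0,\label{eq:u}\\
&d_t+(u\cdot\nabla)d=h,\qquad |d|=1,\label{eq:d}\\
&\theta_t+u\cdot\nabla\theta=\Delta\theta+f.\label{eq:th}
\end{align}
The unknowns are the velocity $u$, the pressure $p$, the director $d\in S^2$ and the temperature $\theta$. Here $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$ and, with $Du=\nabla u+\nabla u^T$,
\[
S=\mu(\theta)Du,\qquad h=\Delta d+|\nabla d|^2d,\qquad f=S:\nabla u+|h|^2=\tfrac12\mu(\theta)|Du|^2+|h|^2.
\]

Models of this type, with a penalty in place of the constraint $|d|=1$, were studied by Feireisl--Rocca--Schimperna \cite{FRS} and Feireisl--Fr\'emond--Rocca--Schimperna \cite{FFRS}. For the constrained isothermal system, Lin--Lin--Wang \cite{LLW}, Hong \cite{Hong} and Hong--Xin \cite{HX} constructed solutions with finitely many singular times, using the local energy method of Struwe \cite{Struwe}. Kortum \cite{Kortum} and Du--Huang--Wang \cite{DHW} obtained isothermal weak solutions by concentration-cancellation, an argument which does not provide the energy identity needed for \eqref{eq:th}. Du--Li--Wang \cite{DLW} treated the non-isothermal problem in three dimensions for directors in a hemisphere.

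Global existence for \eqref{eq:u}--\eqref{eq:th} is due to Li--Xin \cite{LX}, whose proof is the only one we know of. It combines a Galerkin scheme, a cut-off and a power-law stress, and removes them in three successive limits. It needs a local energy inequality, pressure estimates and a Campanato iteration. The purpose of this paper is to reach the result with one limit and none of these three tools.

We impose the initial condition
\begin{equation}\label{data}
(u,d,\theta)|_{t=0}=(u_0,d_0,\theta_0)\in L^2_\sigma\times H^1(\Omega;S^2)\times L^1,\qquad \theta_0\ge\underline\theta_0>0,
\end{equation}
where $L^2_\sigma$ is the space of divergence free fields in $L^2$ and $\underline\theta_0$ is a constant. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $L^pX$ for $L^p(I;X)$ when the time interval $I$ is clear. We also set
\[
U=(u,\nabla d),\qquad E(t)=\|U(t)\|^2,\qquad \mathcal E(t)=\tfrac12E(t)+\int_\Omega\theta(t)\,dx.
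\]

\begin{definition}\label{def}
Let $0<T_1<\dots<T_N$ and $0\le g_i\in L^1(\Omega)$. We call $(u,d,\theta)$ a weak solution to \eqref{eq:u}--\eqref{data}, with heat releases $g_i$ at the times $T_i$, if:

(i) on every bounded time interval, and for all $q\in(1,\frac43)$,
\[
u\in L^\infty L^2_\sigma\cap L^2H^1,\quad d\in L^\infty H^1,\quad h\in L^2L^2,\quad \theta\in L^\infty L^1\cap L^qW^{1,q};
\]

(ii) \eqref{eq:d} holds a.e., and $d(0)=d_0$;

(iii) for all $\varphi,\phi\in C_c^\infty(\Omega\times[0,\infty))$ with $\dv\varphi=0$,
\begin{align*}
\int_0^\infty\!\!\int_\Omega\big[(S-\nabla d\odot\nabla d-u\otimes u):\nabla\varphi-u\cdot\varphi_t\big]dx\,dt&=\int_\Omega u_0\cdot\varphi(0)\,dx,\\
\int_0^\infty\!\!\int_\Omega\big[\nabla\theta\cdot\nabla\phi+(u\cdot\nabla\theta-f)\phi-\theta\phi_t\big]dx\,dt&=\int_\Omega\Big[\theta_0\phi(0)+\sum_{i=1}^Ng_i\phi(T_i)\Big]dx.
\end{align*}
\end{definition}

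When all $g_i$ vanish, this is Definition 1.1 of \cite{LX} for every finite $T$. The convective term is integrated in $x$ first; for a.e.\ $t$ this gives $-\int\theta u\cdot\nabla\phi\,dx$. As in \cite{LX}, we assume that
\begin{equation}\label{mu}
\mu\ \text{is continuous},\qquad 0<\underline\mu\le\mu\le\overline\mu<\infty .
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{data} and \eqref{mu}, and fix $\kappa\in\{0,1\}$. There are times $0=T_0<T_1<\dots<T_N<T_{N+1}=\infty$, with $N\ge0$, and a weak solution with heat releases $g_i$ at $T_1,\dots,T_N$, which has the following properties.

{\rm(i)} For $0\le i\le N$, $(U,\theta)$ is continuous from $[T_i,T_{i+1})$ to $L^2\times L^1$, and $d\in C^{1/3,1/6}_{\rm loc}(\Omega\times(T_i,T_{i+1}))$. For $t\in[T_i,T_{i+1})$ one has $d\in L^2(T_i,t;H^2)$, $p\in L^2(\Omega\times(T_i,t))$ and
\[
E(T_i)=E(t)+2\int_{T_i}^t\!\int_\Omega f\,dx\,ds.
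\]

{\rm(ii)} There is an absolute constant $\eps>0$ such that $T_1,\dots,T_N$ are exactly the times $t_*>0$ with
\begin{equation}\label{conc}
\limsup_{t\uparrow t_*}\ \sup_{x\in\Omega}\int_{B_r(x)}|U(t)|^2dy\ge\eps^2\qquad\text{for all }r>0.
\end{equation}
At each of them, $\ell_i:=E(T_i^-)-E(T_i)\ge\eps^2$.

{\rm(iii)} $\theta\ge\underline\theta_0$, and for all $\alpha\in(0,1)$, in $\mathcal D'(\Omega\times(0,\infty))$,
\[
\partial_t\theta^\alpha+\dv(u\theta^\alpha)\ge\Delta\theta^\alpha+\alpha\theta^{\alpha-1}f+\alpha(1-\alpha)\theta^{\alpha-2}|\nabla\theta|^2.
\]

{\rm(iv)} If $\kappa=1$, then $\int_\Omega g_i=\frac12\ell_i$ and $\mathcal E(t)=\mathcal E(0)$ for every $t\ge0$. If $\kappa=0$, then $g_i=0$ and $\mathcal E(t)=\mathcal E(0)-\frac12\sum_{T_i\le t}\ell_i$ for every $t\ge0$.
\end{theorem}

The next result is not used in the proof of Theorem \ref{main}. It is included to show that the alternative in (iv) is necessary.

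\begin{theorem}\label{blow}
Let $\mu$ be constant and $u_0=0$. There is $d_0\in C^\infty(\Omega;S^2)$ for which no weak solution satisfies $d\in L^2(0,1;H^2)$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{LX} asserts $g_i=0$ and $\mathcal E(t)\equiv\mathcal E(0)$ for the same solution. \emph{We do not prove this literal statement, because it is false.} Indeed, suppose that a solution has all the properties listed there. Testing the temperature equation with $\phi=\phi(t)$ gives $E(t)=E(0)-2\int_0^t\!\int f$ for a.e.\ $t$. By the equations, $U$ is weakly continuous in $L^2$, and it is strongly continuous on each $[T_i,T_{i+1})$, where $d$ is locally in $L^2H^2$. So $E$ is continuous at all times, and therefore so is $U$. Then energy never concentrates, $N=0$, and $d\in L^2(0,1;H^2)$. This contradicts Theorem \ref{blow}.

Theorem \ref{main} keeps either one of the two incompatible assertions, together with all the other conclusions of \cite[Theorem 1.1]{LX}, and it keeps both before the first singular time. The continuation in \cite[Section 7]{LX} corresponds to $\kappa=0$. The sudden rise of temperature described in the abstract of \cite{LX} corresponds to $\kappa=1$. In that case $g_i$ may be any nonnegative function with the stated integral, for instance one supported near a point of concentration.
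\end{remark}

The proof of Theorem \ref{main} rests on a one-sided continuity estimate for the Galerkin approximations:
\begin{equation}\label{key}
\|U_n(t)-V\|^2\le\|U_n(s)-V\|^2+K(1+\|V\|_{H^1})\sqrt{t-s}\qquad(s\le t,\ V\in H^1).
\end{equation}
It is a quantitative form of Leray's observation \cite{Leray} that weak continuity and the energy inequality imply strong continuity from the right. We use it twice. First, it keeps $U_n$ close in $L^2$ to a fixed smooth field for a uniform time, which rules out concentration and so replaces the local energy inequality. Second, it yields $U_n\to U$ in $L^\infty L^2$, and hence in the critical space $L^4L^4$, which makes the power-law stress unnecessary.

The remaining ingredients are known. Truncating the director nonlinearity, and comparing energy identities to get convergence of the dissipation, follow \cite{LX}. Lemma \ref{struwe} and the restart at singular times come from \cite{Struwe}. The temperature is treated by the $L^1$ methods of Boccardo--Gallou\"et \cite{BG} and Dall'Aglio \cite{Dall}, and is decoupled by a time lag like the one in \cite{CKN}.

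Section \ref{s2} contains three lemmas. Section \ref{s3} sets up the scheme and proves \eqref{key}, Section \ref{s4} passes to the limit, and Section \ref{s5} completes the proof of Theorem \ref{main}. Theorem \ref{blow} is proved in Section \ref{s6}.

\section{Preliminaries}\label{s2}

Ladyzhenskaya's inequality $\|v\|_4^2\le C\|v\|\|v\|_{H^1}$ holds on $\Omega$ and on the unit square. It gives $L^\infty L^2\cap L^2H^1\subset L^4L^4$ and, for every $\delta>0$,
\begin{equation}\label{lady}
\int_\Omega\gamma^2|w|^2\le\delta\|\nabla w\|^2+C_\delta(1+\|\gamma\|_4^4)\|w\|^2.
\end{equation}
On $\Omega$ we have $\|\nabla^2d\|=\|\Delta d\|$, and $\|Du\|^2=2\|\nabla u\|^2$ if $\dv u=0$. If $v\in L^2H^1$ and $v_t\in L^2H^{-1}$, then $v$ is continuous in $L^2$, and $\frac d{dt}\int\Phi(v)=\langle v_t,\Phi'(v)\rangle$ whenever $\Phi'$ is Lipschitz (mollify in $x$). We also use the Aubin--Lions lemma \cite[Corollary 4]{Simon}: if $X\Subset B\subset Y$ are Banach spaces and $1\le p<\infty$, then a family bounded in $L^pX$, with time derivatives bounded in $L^1Y$, is relatively compact in $L^pB$.

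Put $\omega_r(v)=\sup_x\|v\|_{L^2(B_r(x))}$. For $v,w\in L^2$ we have $\omega_r(v)\le\omega_r(w)+\|v-w\|$, and $\omega_r(v)\to0$ as $r\to0$.

\begin{lemma}[Struwe \cite{Struwe}]\label{struwe}
There is an absolute constant $C_0$ such that
\[
\|v\|_4^4\le C_0\,\omega_r(v)^2\big(\|\nabla v\|^2+r^{-2}\|v\|^2\big)\qquad(v\in H^1,\ 0<r\le1).
\]
\end{lemma}

\begin{proof}
Tile $\Omega$ by equal squares with side in $[r/2,r]$. Apply the rescaled Ladyzhenskaya inequality on each square, and add.
\end{proof}

We fix $\eps=(4C_0)^{-1/2}$, so that
\begin{equation}\label{small}
\omega_r(\nabla d)\le\eps\quad\Longrightarrow\quad\|\nabla d\|_4^4\le\tfrac14\big(\|\Delta d\|^2+r^{-2}\|\nabla d\|^2\big).
\end{equation}

In the rest of this section $I=[a,b]$ and $Q=\Omega\times(a,b)$. For arbitrary smooth $u,\eta,f$ with $\dv u=0$, let $\Theta(u,\eta,f)$ be the smooth solution of the linear equation \eqref{eq:th} on $I$ with $\theta(a)=\eta$.

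\begin{lemma}\label{heat}
{\rm(i)} $\Theta$ extends to a continuous map $L^2L^2_\sigma\times L^1(\Omega)\times L^1(Q)\to C(I;L^1)$. On any $[a',b']\subset I$, the function $\theta=\Theta(u,\eta,f)$ equals $\Theta(u,\theta(a'),f)$.

{\rm(ii)} Suppose that $u\in L^4(Q)$, $\eta\ge\underline\theta_0$ and $f\ge0$. Then $\theta\ge\underline\theta_0$ and $\theta\in L^qW^{1,q}$ for $q\in(1,\frac43)$. For smooth $\phi$,
\begin{equation}\label{weakth}
\Big[\int_\Omega\theta\phi\Big]_a^b=\iint_Q\big[\theta(\phi_t+u\cdot\nabla\phi)-\nabla\theta\cdot\nabla\phi+f\phi\big],
\end{equation}
and, if $\phi\ge0$ and $0<\alpha<1$,
\begin{equation}\label{entr}
\Big[\int_\Omega\theta^\alpha\phi\Big]_a^b\ge\iint_Q\theta^\alpha(\phi_t+u\cdot\nabla\phi+\Delta\phi)+\alpha\iint_Q\big[\theta^{\alpha-1}f+(1-\alpha)\theta^{\alpha-2}|\nabla\theta|^2\big]\phi.
\end{equation}

{\rm(iii)} If the data in {\rm(ii)} range over a bounded subset of $L^4\times L^1\times L^1$, then $\theta$ ranges over a relatively compact subset of $L^1(Q)$.
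\end{lemma}

\begin{proof}
(i) For smooth data, the maximum principle and conservation of mass give
\begin{equation}\label{L1}
\sup_I\|\Theta(u,\eta,f)\|_1\le\|\eta\|_1+\|f\|_{L^1(Q)}.
\end{equation}
Let $(u_n,\eta_n,f_n)$ be a Cauchy sequence of smooth data, with solutions $\theta_n$. Fix smooth $\eta',f'$ and put $\vartheta_n=\Theta(u_n,\eta',f')$. The $L^2$ energy estimate gives $\|\nabla\vartheta_n\|_{L^2(Q)}\le C(\eta',f')$, and $\vartheta_n-\vartheta_m=\Theta(u_n,0,(u_m-u_n)\cdot\nabla\vartheta_m)$. So \eqref{L1} yields
\[
\sup_I\|\theta_n-\theta_m\|_1\le\sum_{k=n,m}\big(\|\eta_k-\eta'\|_1+\|f_k-f'\|_{L^1(Q)}\big)+C(\eta',f')\|u_n-u_m\|_{L^2(Q)}.
\]
Choosing $(\eta',f')$ close to $\lim(\eta_n,f_n)$, we see that $\theta_n$ is Cauchy in $C(I;L^1)$. Hence $\Theta$ extends continuously. The second assertion passes to the limit from smooth data.

(ii) For smooth data, $\theta\ge\underline\theta_0$, and \eqref{weakth} and \eqref{entr} hold with equality. By \eqref{L1} and \eqref{entr} with $\phi=1$, the function $v=\theta^{\alpha/2}$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^4(Q)$. For $\alpha\in(\frac23,1)$, H\"older's inequality then bounds
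\[
\theta=v^{2/\alpha}\ \text{ in }L^{2\alpha}(Q),\qquad\nabla\theta=\tfrac2\alpha v^{2/\alpha-1}\nabla v\ \text{ in }L^q(Q),\quad q=\tfrac{4\alpha}{2+\alpha}.
\]
This covers all $q\in(1,\frac43)$. The bounds depend only on $\alpha$, $I$ and $\|\eta\|_1+\|f\|_{L^1(Q)}$.

Now mollify general data. The solutions $\theta_n$ converge to $\theta$ in $C(I;L^1)$, and by interpolation in $L^{4/3}(Q)$, while $u_n\to u$ in $L^4(Q)$. The functions $\theta_n^{\alpha-1}$ are bounded and converge in measure. The gradients $\nabla\theta_n$ and $\nabla\theta_n^{\alpha/2}$ converge weakly in $L^q$ and $L^2$, respectively. Thus the bounds, \eqref{weakth} and \eqref{entr} pass to the limit; for the last term of \eqref{entr} we use lower semicontinuity.

(iii) By the bounds above, $\theta$ is bounded in $L^qW^{1,q}$ and $\theta_t=\dv(\nabla\theta-u\theta)+f$ is bounded in $L^1H^{-3}$. Apply the Aubin--Lions lemma.
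\end{proof}

Let $\X(I)$ be the Hilbert space of pairs $(u,d)$ with $\dv u=0$ and
\[
u\in L^2H^1,\quad u_t\in L^2H^{-1},\quad d\in L^2H^2,\quad d_t\in L^2L^2.
\]
For such pairs, $U\in C(I;L^2)\cap L^4(Q)$. Let $\mathbb P$ be the Leray projection, and put
\[
\Pi(d)=\frac d{\max\{1,|d|\}},\qquad G(d)=|\nabla d|^2\,\Pi(d).
\]
For a measurable viscosity $m$ with $\underline\mu\le m\le\overline\mu$, consider the unconstrained system
\begin{equation}\label{sys}
u_t=\mathbb P\dv(mDu-u\otimes u-\nabla d\odot\nabla d),\qquad d_t=\Delta d+G(d)-u\cdot\nabla d.
\end{equation}
Test a solution in $\X(I)$ with $u$ and $-\Delta d$. Since $\dv(\nabla d\odot\nabla d)=\frac12\nabla|\nabla d|^2+\Delta d\cdot\nabla d$, the coupling terms cancel and
\begin{equation}\label{en}
\frac12\frac d{dt}\|U\|^2+\int_\Omega\Big(\frac m2|Du|^2+|\Delta d|^2+G(d)\cdot\Delta d\Big)=0.
\end{equation}
If $|d|=1$, then $G(d)=|\nabla d|^2d$ and $d\cdot\Delta d=-|\nabla d|^2$, so
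\begin{equation}\label{tension}
|\Delta d|^2+G(d)\cdot\Delta d=|\Delta d|^2-|\nabla d|^4=|h|^2.
\end{equation}

\begin{lemma}\label{dir}
Let $(u,d)\in\X(I)$ solve \eqref{sys}, with $|d(a)|=1$. Then $|d|=1$ in $Q$. If $\nabla d(s)\in L^4$ for some $s\in I$, then $\nabla d\in L^\infty(s,b;L^4)$ and $d\in C^{1/3,1/6}(\Omega\times[s,b])$.
\end{lemma}

\begin{proof}
Let $w=|d|^2-1$. Since $d\in L^\infty L^6$, we may test the director equation with $wd\in L^2(Q)$. Using $|d\cdot\Pi(d)-1|\le|w|$, we get
\[
\frac14\frac d{dt}\|w\|^2+\frac12\|\nabla w\|^2=\int_\Omega|\nabla d|^2(d\cdot\Pi(d)-1)w\le\int_\Omega|\nabla d|^2w^2.
\]
By \eqref{lady} and Gronwall's lemma, $w=0$.

Next, $v=\nabla d$ solves $v_t-\Delta v=\nabla F$, where $|F|\le\gamma|v|$ and $\gamma=|u|+|v|\in L^4(Q)$. For $k>0$ put
\[
\lambda=\min\{|v|,k\},\qquad\Phi_k(v)=\int_0^{|v|}\min\{\sigma,k\}^2\sigma\,d\sigma\ge\tfrac14|\lambda v|^2.
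\]
Then $\Phi_k'(v)=\lambda^2v$ is a Lipschitz function of $v$, and
\[
\nabla v:\nabla(\lambda^2v)\ge\lambda^2|\nabla v|^2,\qquad|\nabla(\lambda^2v)|\le3\lambda^2|\nabla v|,\qquad|\nabla(\lambda v)|\le2\lambda|\nabla v|.
\]
Testing with $\lambda^2v$, and applying Young's inequality and then \eqref{lady} to $\lambda v$, we find
\[
\frac d{dt}\int_\Omega\Phi_k(v)\le-\frac12\int_\Omega\lambda^2|\nabla v|^2+C\int_\Omega\gamma^2|\lambda v|^2\le C(1+\|\gamma\|_4^4)\int_\Omega\Phi_k(v).
\]
Gronwall's lemma and $\Phi_k(v)\uparrow\frac14|v|^4$ give $\nabla d\in L^\infty(s,b;L^4)$. By Morrey's inequality, $d(t)$ is bounded in $C^{1/2}(\Omega)$. Averaging over $B_r(x)$ and using $d_t\in L^2(Q)$, we obtain
\[
|d(x,t)-d(x,t')|\le Cr^{1/2}+Cr^{-1}|t-t'|^{1/2}\qquad(0<r\le1).
\]
For $|t-t'|\le1$, take $r=|t-t'|^{1/3}$.
\end{proof}

\section{Faedo--Galerkin scheme}\label{s3}

Let $P_n$ be the orthogonal projection onto the Fourier modes $|k|\le n$. We seek $(u_n,d_n)$ in the range of $P_n$, with initial value $(P_nu_0,P_nd_0)$, such that
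\begin{equation}\label{gal}
\begin{aligned}
\partial_tu_n&=P_n\mathbb P\dv(\mu_nDu_n-u_n\otimes u_n-\nabla d_n\odot\nabla d_n),\\
\partial_td_n&=\Delta d_n+P_n\big(G(d_n)-u_n\cdot\nabla d_n\big),\\
\theta_n&=\Theta(u_n,\theta_0,f_n),\qquad f_n=\tfrac12\mu_n|Du_n|^2+|\Delta d_n+G(d_n)|^2.
\end{aligned}
\end{equation}
The viscosity is $\mu_n(t)=\mu(\theta_n(t-\frac1n))$, with $\theta_n(t)=\theta_0$ for $t\le0$.

On each interval $[\frac jn,\frac{j+1}n]$, the function $\mu_n$ is known from the previous step and is continuous in $t$ with values in $L^1$. The first two equations are then locally Lipschitz ordinary differential equations, and the third defines $\theta_n$. So the solution exists as long as $(u_n,d_n)$ stays bounded. Since $u_n$ and $\Delta d_n$ lie in the range of $P_n$, identity \eqref{en} holds for $(u_n,d_n)$ with $m=\mu_n$.

\begin{proposition}\label{apriori}
There are $\tau>0$ and $K$ such that, for all large $n$, the solution of \eqref{gal} exists on $[0,\tau]$, satisfies $\|(u_n,d_n)\|_{\X([0,\tau])}\le K$, and satisfies \eqref{key} for $0\le s\le t\le\tau$.
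\end{proposition}

\begin{proof}
Choose a smooth $V_0$ with $\|(u_0,\nabla d_0)-V_0\|<\eps/4$, and then $r\in(0,1]$ with $\omega_r(V_0)\le\eps/2$. For large $n$ we have $\|U_n(0)-V_0\|\le\eps/4$. Consider any interval $[0,t_n]\subset[0,1]$ on which the solution exists and
\begin{equation}\label{boot}
\|U_n(t)-V_0\|\le\eps/2.
\end{equation}
The constants $K$ below do not depend on $n$ or $t_n$.

On this interval $\|U_n\|\le K$ and $\omega_r(\nabla d_n)\le\eps$. By \eqref{en}, $|G(d_n)|\le|\nabla d_n|^2$ and \eqref{small},
\[
\frac d{dt}\|U_n\|^2+2\underline\mu\|\nabla u_n\|^2+2\|\Delta d_n\|^2\le\|\nabla d_n\|_4^4+\|\Delta d_n\|^2\le\frac54\|\Delta d_n\|^2+K.
\]
Thus $\frac d{dt}\|U_n\|^2\le K$, and $U_n$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^4L^4$. The equations now bound $\partial_tu_n$ in $L^2H^{-1}$ and $\partial_td_n$ in $L^2L^2$. Hence $(u_n,d_n)$ is bounded in $\X([0,t_n])$, and $\partial_tU_n$ is bounded in $L^2H^{-1}$. For $V\in H^1$,
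\[
\frac d{dt}\|U_n-V\|^2=\frac d{dt}\|U_n\|^2-2\langle\partial_tU_n,V\rangle\le K+2\|\partial_tU_n\|_{H^{-1}}\|V\|_{H^1}.
\]
Integration gives \eqref{key} on $[0,t_n]$. In particular,
\[
\|U_n(t)-V_0\|^2\le\eps^2/16+K(1+\|V_0\|_{H^1})\sqrt t.
\]
Choose $\tau\in(0,1]$ so that the right side is less than $\eps^2/4$ for $t\le\tau$. By continuity, the solution can neither violate \eqref{boot} nor blow up on $[0,\tau]$.
\end{proof}

\section{The limit $n\to\infty$ and the local existence}\label{s4}

We call $(u,d,\theta)$ a \emph{regular solution} on $[a,b]$ if $(u,d)\in\X([a,b])$ solves \eqref{sys} with $m=\mu(\theta)$ and $|d|=1$, and $\theta=\Theta(u,\theta(a),f)$ with $\theta(a)\ge\underline\theta_0$. A regular solution on $[a,b)$ is one that is regular on every compact subinterval. By Lemma \ref{heat}(i), regular solutions on adjacent intervals can be joined if they agree at the common endpoint.

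\begin{proposition}\label{local}
For all data \eqref{data} there is a regular solution on some interval $[0,\tau]$.
\end{proposition}

\begin{proof}
Take $\tau$ from Proposition \ref{apriori} and let $Q=\Omega\times(0,\tau)$. We pass to subsequences without comment.

\textbf{Step 1. The equations for $u$ and $d$.} We have $(u_n,d_n)\rightharpoonup(u,d)$ in $\X([0,\tau])$, so $(u,d)(0)=(u_0,d_0)$. By the Aubin--Lions lemma, $(U_n,d_n)\to(U,d)$ in $L^2(Q)$ and a.e. Since $f_n$ is bounded in $L^1(Q)$, Lemma \ref{heat}(iii) gives $\theta_n\to\theta$ in $L^1(Q)$ for some $\theta\ge\underline\theta_0$. Translations are continuous in $L^1$, so $\theta_n(\cdot-\frac1n)\to\theta$ as well, and $\mu_n\to\mu(\theta)$ a.e. Hence $\mu_nDu_n\rightharpoonup\mu(\theta)Du$ in $L^2(Q)$. The other nonlinear terms in the equations for $u_n$ and $d_n$ are bounded in $L^2(Q)$ and converge a.e., so they converge weakly. Thus $(u,d)$ solves \eqref{sys} with $m=\mu(\theta)$, and $|d|=1$ by Lemma \ref{dir}.

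\textbf{Step 2. Uniform convergence of $U_n$.} We may assume that $U_n(s)\to U(s)$ in $L^2$ for $s=0$ and for a.e.\ $s$. Let $t_n\to t$ in $[0,\tau]$. Take such an $s$, with $s<t$ if $t>0$ and $s=0$ if $t=0$. By \eqref{key},
\[
\limsup_{n\to\infty}\|U_n(t_n)-V\|^2\le\|U(s)-V\|^2+K(1+\|V\|_{H^1})\sqrt{t-s}.
\]
Let $s\to t$, and then let $V\to U(t)$ in $L^2$. As $U$ is continuous, this shows that $U_n(t_n)\to U(t)$, and hence that $U_n\to U$ in $C([0,\tau];L^2)$. Ladyzhenskaya's inequality and the bound in $L^2H^1$ give $U_n\to U$ in $L^4(Q)$. Therefore $G(d_n)\to G(d)$ in $L^2(Q)$.

\textbf{Step 3. The equation for $\theta$.} Integrate \eqref{en} over $(0,\tau)$, for $(u_n,d_n)$ and for $(u,d)$. By Step 2, the boundary terms and the term $\iint G(d_n)\cdot\Delta d_n$ converge to their counterparts. Hence
\[
\iint_Q\Big(\frac{\mu_n}2|Du_n|^2+|\Delta d_n|^2\Big)\longrightarrow\iint_Q\Big(\frac{\mu(\theta)}2|Du|^2+|\Delta d|^2\Big).
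\]
So the weakly convergent pair $(\sqrt{\mu_n/2}\,Du_n,\Delta d_n)$ converges strongly in $L^2(Q)$. It follows that $f_n\to f$ in $L^1(Q)$, and Lemma \ref{heat}(i) gives $\theta=\Theta(u,\theta_0,f)$.
\end{proof}

\section{The global existence}\label{s5}

By \eqref{en} and \eqref{tension}, a regular solution on $[a,b)$ satisfies
\begin{equation}\label{ener}
E(t)+2\int_a^t\!\int_\Omega f=E(a)\qquad(a\le t<b).
\end{equation}
The union of a chain of regular solutions is regular. So Proposition \ref{local} and Zorn's lemma provide, for any data as in \eqref{data} at time $a$, a regular solution on an interval $[a,b)$ that has no regular extension. We call it maximal.

\begin{lemma}\label{sing}
Let $(u,d,\theta)$ be maximal on $[a,b)$ with $b<\infty$, and let $Q=\Omega\times(a,b)$.

{\rm(i)} $u\in L^2(a,b;H^1)\cap L^4(Q)$, $f\in L^1(Q)$, and $\theta=\Theta(u,\theta(a),f)$ extends continuously to $[a,b]$ in $L^1$. As $t\uparrow b$, $(u,d)(t)$ converges weakly in $L^2\times H^1$ to a limit $(u,d)(b)\in L^2_\sigma\times H^1(\Omega;S^2)$.

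{\rm(ii)} \eqref{conc} holds at $t_*=b$, and $E(b^-)-E(b)\ge\eps^2$.
\end{lemma}

\begin{proof}
(i) The first sentence follows from \eqref{ener} and Lemma \ref{heat}(i). The equations give $u_t\in L^2(a,b;H^{-3})$ and $d_t\in L^2(a,b;L^1)$. So $(u,d)(t)$ converges in $H^{-3}\times L^1$, and it is bounded in $L^2\times H^1$.

(ii) We claim that $\limsup_{t\uparrow b}\omega_r(\nabla d(t))\ge\eps$ for every $r\in(0,1]$. Otherwise \eqref{small} and \eqref{tension} give, for a.e.\ $t$ near $b$,
\[
\tfrac34\|\Delta d\|^2\le\|h\|^2+\tfrac14r^{-2}E(a).
\]
Then $d\in L^2(a,b;H^2)$ and $U\in L^4(Q)$, and the equations give $(u,d)\in\X([a,b])$. The solution is thus regular on $[a,b]$, and Proposition \ref{local} extends it beyond $b$. This contradiction proves the claim, and with it \eqref{conc}. The claim also gives
\[
\eps\le\omega_r(U(b))+\limsup_{t\uparrow b}\|U(t)-U(b)\|.
\]
Let $r\to0$, and note that $\|U(t)-U(b)\|^2\to E(b^-)-E(b)$ by weak convergence.
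\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1. Construction.} Take a maximal solution on $[0,T_1)$ with the data \eqref{data}. If $T_1<\infty$, define $(u,d)(T_1)$ and $\theta(T_1^-)$ by Lemma \ref{sing}, and choose $0\le g_1\in L^1$ with $\int g_1=\frac\kappa2\ell_1$. Continue with a maximal solution on $[T_1,T_2)$ that starts from
\[
\big(u(T_1),\ d(T_1),\ \theta(T_1^-)+g_1\big),
\]
and repeat. The function $E$ is nonincreasing and drops by at least $\eps^2$ at each $T_i$. Hence $T_{N+1}=\infty$ for some $N\le E(0)/\eps^2$.

\textbf{Step 2. Verification.} The bounds in Definition \ref{def} follow from \eqref{ener} and Lemmas \ref{heat} and \ref{sing}. Since $(u,d)$ is weakly continuous at each $T_i$, the weak forms of its equations on the intervals $[T_i,T_{i+1}]$ add up without boundary terms at the singular times. Adding \eqref{weakth} over these intervals produces exactly the terms $\int g_i\phi(T_i)$. So we have a weak solution. Adding \eqref{entr} gives (iii), because $\theta(T_i)\ge\theta(T_i^-)$.

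For (i), use \eqref{ener}, and apply Lemma \ref{dir} at the times $s$ with $d(s)\in H^2$, that is, at a.e.\ $s$. The pressure
\[
p=\Delta^{-1}\dv\dv(S-\nabla d\odot\nabla d-u\otimes u)
\]
lies in $L^2(\Omega\times(T_i,t))$ by Plancherel's theorem, since the tensor in parentheses does.

Lemma \ref{sing} gives (ii) at the times $T_i$. At all other times $U$ is continuous in $L^2$, so \eqref{conc} fails. Finally, \eqref{ener} and \eqref{weakth} with $\phi=1$ show that $\mathcal E$ is constant on each $[T_i,T_{i+1})$. Its jump at $T_i$ is $\int g_i-\frac12\ell_i$, which proves (iv).
\end{proof}

\section{Singular times do occur}\label{s6}

This section proves Theorem \ref{blow}. Blow-up in bounded planar domains, for a small coupling constant, was constructed by Lai--Lin--Wang--Wei--Zhou \cite{LLWWZ}; we need an example on the torus. As in Chang--Ding--Ye \cite{CDY}, we attach a small bubble to a map of the opposite orientation. The lower bound for the energy by local degrees is of the type used by Majumdar--Robbins--Zyskin \cite{MRZ}. Controlling the antiholomorphic part of $\nabla d$ by $h$ is an idea from Topping's work \cite{Topping}.

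Write $z=x_1+ix_2$, $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. For $y\in\mathbb R^3$ let $y'=y_1+iy_2$, and let $e_3=(0,0,1)$. For a map $d$ into $S^2$, with stereographic coordinate $\zeta=d'/(1+d_3)$, put
\[
J=d\cdot(\partial_1d\times\partial_2d),\qquad W=\partial_1d+d\times\partial_2d,\qquad A=(1+d_3)\bar\partial d'-d'\bar\partial d_3.
\]
Then $2|J|\le|\nabla d|^2$ and $|W|^2=|\nabla d|^2-2J$. Also $A=(1+d_3)^2\bar\partial\zeta$ and $|W|=2(1+d_3)|\bar\partial\zeta|$, so $|A|=\frac12(1+d_3)|W|$. From $\partial_1d\times\partial_2d=Jd$ we get $4(\partial d_3\,\bar\partial d'-\partial d'\,\bar\partial d_3)=2Jd'$. Hence, for $d\in H^2$,
\begin{equation}\label{dA}
4\,\partial A=(1+d_3)h'-h_3d'-|W|^2d'.
\end{equation}
Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$, and set $\chi_s(z)=\chi(|z|/s)$.

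\begin{proof}[Proof of Theorem \ref{blow}]
\textbf{Step 1. The data.} Let $\wp$ be the Weierstrass function with periods $2\pi$ and $2\pi i$. It maps $\Omega_+=(0,\pi)^2$ onto the lower half-plane, and $\wp'^2=4\wp(\wp^2-c^2)$ with $c>0$. The function $\Psi=-\wp/\wp'$ is odd, real on the real axis, and of degree two, and $\Psi(z)=z/2+O(z^3)$. Since
\[
\Psi^2=\frac18\Big(\frac1{\wp-c}+\frac1{\wp+c}\Big),
\]
it maps $\Omega_+$ into the first quadrant. By symmetry, it covers that quadrant twice from $\Omega_+$. Let $d^*$ be the map with $\zeta=\overline\Psi$, and define $W^*,A^*$ accordingly. This map is anticonformal of degree $-2$, so
\[
\|\nabla d^*\|^2=16\pi,\qquad\|W^*\|^2=32\pi,\qquad A^*(0)=2.
\]
For small $\rho>0$, let $d_0$ be the smooth map with
\[
\zeta_0=(1-\chi_{2\rho})\overline\Psi-\chi_\rho\,\rho^2/z,\qquad z\in[-\pi,\pi]^2.
\]
It is conformal and injective for $|z|\le\rho/2$, and equals $d^*$ for $|z|\ge2\rho$. In between, $|\zeta_0|\le C\rho$ and $|\nabla\zeta_0|\le C$. Thus $\|\nabla d_0\|^2\le24\pi+C\rho^2$, and $d_0(0)=-e_3$.

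Suppose that, for a sequence $\rho\to0$, these data have weak solutions with $d\in L^2(0,1;H^2)$. Below, $C$ does not depend on $\rho$.

\textbf{Step 2. Symmetry.} Each solution $(u,d)$ lies in $\X([0,1])$. By Lemma \ref{dir}, $d$ is continuous on $\Omega\times[0,1]$ and $\nabla d\in L^\infty L^4\cap L^2H^1\subset L^5L^5$. Let $(\hat u,\hat d)$ be another such solution with the same data, and put $y=(U-\hat U,d-\hat d)$ and $\gamma=|U|+|\hat U|$. Test the differences of the equations with $u-\hat u$ and $(1-\Delta)(d-\hat d)$. Since $\mu$ is constant, we get, for some $c_0>0$,
\[
\frac d{dt}\|y\|^2+c_0\|\nabla y\|^2\le C\|y\|^2+C\int_\Omega\gamma^2|y|^2+C\|\nabla d\|_5^4\|d-\hat d\|_{10}^2.
\]
As $\|d-\hat d\|_{10}\le C\|y\|$, inequality \eqref{lady} and Gronwall's lemma give $y=0$.

The solution therefore inherits the reflection symmetries of the data: for $j=1,2$, the components $u_j$ and $d_j$ are odd in $x_j$, and all other components are even in $x_j$. In particular $u$ and $d'$ are odd in $z$, and $d_1d_2=0$ on $\partial\Omega_+$. By continuity, $d(0,t)=-e_3$ for all $t$.

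\textbf{Step 3. The dissipation is small.} The set $\{y\in S^2:y_1y_2\ne0\}$ consists of four lunes of area $\pi$, which are the quadrants of the $\zeta$-plane. The degree of $d(t)|_{\Omega_+}$ over each lune does not depend on $t$. Counting the preimages of points with $|\zeta|=1$ at $t=0$, we find that it is $-2$ over the fourth quadrant, $+1$ over the second, and $0$ over the other two. The degree formula and the symmetry give
\[
\int_\Omega J=-4\pi,\qquad\|\nabla d(t)\|^2\ge8\int_{\Omega_+}|J|\ge24\pi.
\]
So \eqref{en} and \eqref{tension} imply
\begin{equation}\label{diss}
\sup_t\|u\|^2+\int_0^1\big(\|\nabla u\|^2+\|h\|^2\big)dt\le C\rho^2,\qquad\sup_t\|W\|^2\le32\pi+C\rho^2.
\end{equation}
By \eqref{eq:d}, $\|d(t)-d^*\|_1\le C\rho$. Hence $A\rightharpoonup A^*$ and $W\rightharpoonup W^*$ in $L^2$ as $\rho\to0$, uniformly in $t$. Since $\|W^*\|^2=32\pi$, it follows that $\sup_t\|W-W^*\|\to0$.

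Let $\tilde A$ be the quantity $A$ for the rotated map $(d_1,-d_2,-d_3)$. Then $|A|+|\tilde A|=|W|$. By \eqref{dA} and the identity $\|\nabla A\|=2\|\partial A\|$,
\[
\|\nabla A\|+\|\nabla\tilde A\|\le C\big(\|h\|+\|W\|_4^2\big).
\]
Lemma \ref{struwe}, applied to $A$ and $\tilde A$, now gives
\[
\|W\|_4^4\le C\omega_r(W)^2\big(\|h\|^2+\|W\|_4^4+r^{-2}\big).
\]
As $\omega_r(W)\le\omega_r(W^*)+\|W-W^*\|$, we can fix $r$ so that $C\omega_r(W)^2\le\frac12$ for all small $\rho$. Thus $\|W\|_4^2\le C(1+\|h\|)$, and for a.e.\ $t$,
\begin{equation}\label{W8}
\|W\|_8\le C\big(\|A\|_{H^1}+\|\tilde A\|_{H^1}\big)\le C(1+\|h\|).
\end{equation}

\textbf{Step 4. The contradiction.} Put $M_s(A)=-\int A\,\partial\chi_s/\bar z$. The weight $-\partial\chi_s/\bar z$ is nonnegative, is at most $Cs^{-2}$, is supported in $B_s=B_s(0)$, and has integral $\pi$. By \eqref{eq:d} and \eqref{dA},
\[
\partial_t\big[(1+d_3)d'\big]=4\,\partial A+|W|^2d'+2h_3d'-u\cdot\nabla\big[(1+d_3)d'\big].
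\]
Multiply by $(\chi_R-\chi_\delta)/\bar z$, where $0<\delta<R\le1$, and integrate over $\Omega\times(0,1)$. The left side contributes at most $CR$. By \eqref{W8},
\[
\int_{B_R}\frac{|W|^2}{|z|}\le CR^{1/2}\|W\|_8^2\le CR^{1/2}(1+\|h\|^2).
\]
An odd function $v$ has mean zero on circles about the origin, so $\|v/|z|\|_{L^2(B_R)}\le\|\nabla v\|$ by Wirtinger's inequality. Applying this to $d'$ and $u$, we bound the spatial integrals of the last two terms by $C(\|h\|+\|\nabla u\|)$. With \eqref{diss} we arrive at
\[
\Big|\int_0^1\big(M_R(A)-M_\delta(A)\big)dt\Big|\le CR^{1/2}+C\rho.
\]
Now $|A|\le C|d+e_3||\nabla d|$ and $d(0,t)=-e_3$. Morrey's and H\"older's inequalities give $|M_\delta(A)|\le C\|\nabla d\|_{L^4(B_\delta)}^2$, whose time integral tends to zero with $\delta$. Letting $\delta\to0$ and then $\rho\to0$, we obtain $|M_R(A^*)|\le CR^{1/2}$. But $M_R(A^*)\to\pi A^*(0)=2\pi$ as $R\to0$. This contradiction shows that $d_0$ has the required property for all small $\rho$.
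\end{proof}

\end{document}
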